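# A short proof of the Garde–Vogelius crack reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garde and Vogelius proved that a collection of perfectly insulating and perfectly conducting cracks lies in a test set $C$ if and only if its local Neumann-to-Dirichlet map lies between the maps obtained by making $C$ perfectly conducting and perfectly insulating. We give a short proof using orthogonal projections, the Riesz representation theorem and one application of unique continuation. It needs neither localised potentials nor layer potentials. The same argument gives their second reconstruction theorem and removes the $C^2$ assumption on the background conductivity from both.

## 1. Setting and results

### The forward problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with connected complement, and let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. The background conductivity is $\gamma\in L^\infty(\Omega)$ with $\operatorname{ess\,inf}\gamma>0$. All functions are real-valued. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Gamma)$, and a subscript $\diamond$ means zero mean on $\Gamma$.

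As in [GV], there are two classes of sets.

- A *crack* is a compact, connected, orientable Lipschitz hypersurface in $\Omega$ with non-empty Lipschitz boundary, which we call its edge. The class $\mathcal X$ consists of the finite, possibly empty, disjoint unions of cracks.
- The class $\mathcal A$ consists of the compact sets $C\subset\Omega$ that are closures of open sets and have Lipschitz boundary and connected complement.

A *configuration* is a pair $(A,B)$ of disjoint sets from $\mathcal X\cup\mathcal A$. The set $A$ is perfectly insulating and $B$ is perfectly conducting. Put
$$
\mathcal H_A^B=\{v\in H^1_\diamond(\Omega\setminus A): v\text{ is constant on each component of }B\},
$$
where values on a crack are understood as traces. The set $\Omega\setminus A$ is connected, and the Poincaré inequality holds in $H^1_\diamond(\Omega\setminus A)$. These standard facts give, for each $f\in L^2_\diamond(\Gamma)$, a unique $u_f\in\mathcal H_A^B$ with
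$$
\int_{\Omega\setminus A}\gamma\nabla u_f\cdot\nabla v\,dx=\langle f,v|_\Gamma\rangle\qquad\text{for all }v\in\mathcal H_A^B. \tag{1}
$$
The local Neumann-to-Dirichlet (ND) map is the operator $\Lambda_A^B:f\mapsto u_f|_\Gamma$ on $L^2_\diamond(\Gamma)$. Inequalities between operators are meant in the sense of quadratic forms.

For compact $K\subset\Omega$, let $G(K)$ be the component of $\Omega\setminus K$ adjacent to $\partial\Omega$. It consists of the points of $\Omega$ that can be joined to $\partial\Omega$ by a path in $\overline\Omega\setminus K$. Our only further assumption on $\gamma$ is unique continuation from Cauchy data on $\Gamma$. This is a standing hypothesis of [GV], and we need only the following case of it.

> **(UCP)** Let $K\subset\Omega$ be compact, and let $v\in H^1(\Omega\setminus K)$ satisfy $v|_\Gamma=0$ and $\int_{\Omega\setminus K}\gamma\nabla v\cdot\nabla\varphi\,dx=0$ for every $\varphi\in H^1(\Omega)$ that vanishes near $K$. Then $v=0$ in $G(K)$.

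This holds for every $\gamma$ when $d=2$ [A], and for Lipschitz $\gamma$ in every dimension [GL]. We assume (UCP) throughout.

### The theorems

**Theorem 1.** *Let $D_0,D_\infty\in\mathcal X$ be disjoint and let $D=D_0\cup D_\infty$. For every $C\in\mathcal A$,*
$$
D\subset C\quad\Longleftrightarrow\quad\Lambda_C^\emptyset\ge\Lambda_{D_0}^{D_\infty}\ge\Lambda_\emptyset^C.
$$

**Theorem 2.** *For all $D,\chi\in\mathcal X$,*
$$
\chi\subseteq D\quad\Longleftrightarrow\quad\Lambda_D^\emptyset\ge\Lambda_\chi^\emptyset\quad\Longleftrightarrow\quad\Lambda_\emptyset^\chi\ge\Lambda_\emptyset^D.
$$

We derive all the difficult implications from one statement.

**Theorem 3 (comparison).** *Let $(A,B)$ and $(A',B')$ be configurations. If $\Lambda_A^B\le\Lambda_{A'}^{B'}$, then neither $A$ nor $B'$ meets $G(A'\cup B)$.*

### Previous results

Theorems 1 and 2 are due to Garde and Vogelius [GV, Theorems 1.2 and 1.3], under the additional assumption $\gamma\in C^2(\overline\Omega)$. They extend to cracks the monotonicity method of Tamburrino and Rubinacci [TR]. Harrach and Ullrich [HU] proved that method exact for inclusions of positive volume, using Gebauer's localised potentials [G]. Candiani, Dardé, Garde and Hyvönen [CDGH] extended it to perfectly insulating and perfectly conducting inclusions.

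For cracks of a single type in the plane, there is an earlier factorisation method of Brühl, Hanke and Pidcock [BHP], and a monotonicity method for acoustic scattering [DFS]. Neither covers Theorem 1. Recent extensions of the monotonicity method to anisotropic and elastic inclusions [GJZ1, GJZ2, EGH] continue to rely on localised potentials.

To our knowledge, the proof in [GV] is the only previous proof of Theorem 1. Its difficult direction uses:

1. source-to-boundary operators, with a proof that their ranges are unchanged by cracks inside the source region [GV, Proposition 5.1];
2. a visibility lemma, proved with fundamental solutions and the jump relations for layer potentials on Lipschitz surfaces, which is where $C^2$ regularity enters [GV, Lemma 5.3];
3. the constructive form of localised potentials, to make two sequences of potentials and their difference blow up simultaneously [GV, Proposition 5.4];
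4. energy estimates and a transfer result for localised potentials from [CDGH], applied on auxiliary Lipschitz sets that separate the cracks.

### What is new

The proof below uses none of these four ingredients. We realise the ND maps of cracks and of test sets through subspaces of one Hilbert space. The assumed operator inequality can then be turned directly into an inclusion of ranges, and one argument handles both types of crack. The proof is complete in Sections 2–4, and no result on inverse problems is quoted in it.

Theorem 3 appears to be new in this generality. So does the validity of Theorems 1 and 2 under (UCP) alone, a possibility left open in the introduction of [GV]. In particular, in the plane they hold for every bounded measurable $\gamma$ with a positive lower bound.

Several ideas are borrowed. Lemma 4(a) is the abstract form of the projection identity in [GV, Lemma 4.1]. Lemma 4(b) is part of Douglas's lemma [D], which also underlies localised potentials [G] and Harrach's treatment of the factorisation method [H]. We prove both parts. Refuting a range inclusion by unique continuation is the basic idea of the factorisation method, used for cracks in [BHP].

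## 2. ND maps and subspaces

For a Hilbert space $X$ equipped with a bounded linear map $T_X:X\to L^2_\diamond(\Gamma)$, write
$$
\Lambda[X]=T_XT_X^*.
$$
Closed subspaces carry the restricted map, and $Y\ominus X$ denotes the orthogonal complement of $X$ in $Y$.

**Lemma 4.**

(a) *If $X$ is a closed subspace of $Y$, then $\Lambda[Y]-\Lambda[X]=\Lambda[Y\ominus X]\ge0$.*

(b) *If $\Lambda[W]\le\Lambda[Z]$, then for every $E\in W$ there is $F\in Z$ with $T_WE=T_ZF$.*

*Proof.* (a) Let $P$ be the orthogonal projection of $Y$ onto $X$. Then $T_X^*=PT_Y^*$, so $\Lambda[X]=T_YPT_Y^*$. In the same way, $\Lambda[Y\ominus X]=T_Y(I-P)T_Y^*$.

(b) The hypothesis says that $\|T_W^*f\|\le\|T_Z^*f\|$ for all $f$. Hence $|\langle f,T_WE\rangle|\le\|E\|\,\|T_Z^*f\|$. So $T_Z^*f\mapsto\langle f,T_WE\rangle$ is a well-defined bounded linear functional on a subspace of $Z$. By the Riesz theorem there is $F\in Z$ with
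$$
\langle f,T_WE\rangle=(T_Z^*f,F)=\langle f,T_ZF\rangle\qquad\text{for all }f\in L^2_\diamond(\Gamma).\qquad\square
$$

Give $L^2(\Omega)^d$ the inner product $(E,F)=\int_\Omega\gamma E\cdot F\,dx$. For a configuration $(A,B)$, define the space of fields
$$
\mathcal E_A^B=\{E\in L^2(\Omega)^d: E=\nabla v\text{ in }\Omega\setminus A\text{ for some }v\in\mathcal H_A^B\}.
$$
The field is unconstrained on $A$. By the Poincaré inequality, $v$ is unique and depends boundedly on $E$, and $\mathcal E_A^B$ is closed. We call $v$ the *potential* of $E$, and equip $\mathcal E_A^B$ with the bounded map $TE=v|_\Gamma$.

Equation (1) says that $T^*f$ is $\nabla u_f$, extended by zero to $A$. Therefore
$$
\Lambda_A^B=\Lambda[\mathcal E_A^B].
$$

If $A\subseteq A'$ and $B\supseteq B'$, then functions in $\mathcal H_A^B$ restrict to functions in $\mathcal H_{A'}^{B'}$. (This includes the case of a crack of $B'$ touching the boundary of $B\in\mathcal A$. Indeed, the trace equals the Lebesgue value at almost every point of the crack, and $B$ has positive lower density at each of its points.) So $\mathcal E_A^B\subseteq\mathcal E_{A'}^{B'}$, with the same map $T$, and Lemma 4(a) gives
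$$
A\subseteq A',\quad B\supseteq B'\quad\Longrightarrow\quad\Lambda_A^B\le\Lambda_{A'}^{B'}. \tag{2}
$$

## 3. Proof of Theorem 3

Put $K=A'\cup B$ and $G=G(K)$. Suppose, for a contradiction, that $G$ meets $S$, where $S=A$ or $S=B'$.

**Step 1. Choose a small crack $\sigma\subseteq S\cap G$.**

Since $G$ is open, it contains a non-edge point of $S$ if $S\in\mathcal X$, and an interior point of $S$ if $S\in\mathcal A$. In suitable coordinates centred at that point, $S$ contains a piece of a Lipschitz graph $x_d=g(x')$ through the origin. For small $r>0$, the bi-Lipschitz map $\Phi(y)=(ry',\,g(ry')+ry_d)$ gives an open set $Q$ and a crack $\sigma$:
$$
Q=\Phi\big((-2,2)^d\big)\subseteq G,\qquad\sigma=\Phi\big([-1,1]^{d-1}\times\{0\}\big)\subseteq S\cap Q.
$$
The set $Q\setminus\sigma$ is connected. So a path that meets $\sigma$, with endpoints off $\sigma$, can be rerouted within $Q\setminus\sigma$ from just before its first contact to just after its last. Hence
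$$
G(K\cup\sigma)=G\setminus\sigma. \tag{3}
$$

Define spaces $X\subseteq Y$ by
$$
(X,Y)=\begin{cases}(\mathcal E_\emptyset^B,\ \mathcal E_\sigma^B)&\text{if }S=A,\\[2pt](\mathcal E_{A'}^\sigma,\ \mathcal E_{A'}^\emptyset)&\text{if }S=B'.\end{cases}
$$
Thus $X$ is obtained from $Y$ by imposing one condition on the potential at $\sigma$: it must be $H^1$ across $\sigma$ in the first case, and constant on $\sigma$ in the second.

We have $X\ne Y$. To see this, take $\psi\in C_c^\infty((-1,1)^d)$ with $\psi=1$ near $0$, and extend the following functions by zero outside $Q$.

- If $S=A$, then $(\psi\mathbf 1_{\{y_d>0\}})\circ\Phi^{-1}$ lies in $\mathcal H_\sigma^B$. It jumps by $1$ across part of $\sigma$, so it is not in $H^1(\Omega)$.
- If $S=B'$, then $\psi\circ\Phi^{-1}$ lies in $\mathcal H_{A'}^\emptyset$ and is not constant on $\sigma$.

Fix a field $E\in Y\ominus X$ with $E\neq0$, and let $w$ be its potential.

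**Step 2. Match the boundary values of $w$.**

We claim that
$$
\Lambda_\emptyset^B\le\Lambda[X]\qquad\text{and}\qquad\Lambda[Y]\le\Lambda_{A'}^\emptyset. \tag{4}
$$
In each case one of these is an equality. The other follows from (2) and the hypothesis:
$$
\begin{aligned}
&\Lambda[Y]=\Lambda_\sigma^B\le\Lambda_A^B\le\Lambda_{A'}^{B'}\le\Lambda_{A'}^\emptyset&&\text{if }S=A,\\
&\Lambda_\emptyset^B\le\Lambda_A^B\le\Lambda_{A'}^{B'}\le\Lambda_{A'}^\sigma=\Lambda[X]&&\text{if }S=B'.
\end{aligned}
$$
Let $Z=\mathcal E_{A'}^\emptyset\ominus\mathcal E_\emptyset^B$. By (4) and Lemma 4(a),
$$
\Lambda[Y\ominus X]=\Lambda[Y]-\Lambda[X]\le\Lambda_{A'}^\emptyset-\Lambda_\emptyset^B=\Lambda[Z].
$$
By Lemma 4(b) there is $F\in Z$ whose potential $z\in H^1(\Omega\setminus A')$ satisfies $z|_\Gamma=w|_\Gamma$.

**Step 3. Apply unique continuation.**

Let $\varphi\in H^1(\Omega)$ vanish near $K\cup\sigma$. Then $\nabla\varphi$ belongs to both $X$ and $\mathcal E_\emptyset^B$, its potential being $\varphi$ minus its mean on $\Gamma$. So $\nabla\varphi$ is orthogonal to both $E$ and $F$, and
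$$
\int_{\Omega\setminus(K\cup\sigma)}\gamma\nabla(w-z)\cdot\nabla\varphi\,dx=(E-F,\nabla\varphi)=0.
$$
By (UCP) and (3), $w=z$ in $G\setminus\sigma$. Since $\sigma$ has measure zero,
$$
w=z\quad\text{and}\quad E=F\qquad\text{a.e. in }G. \tag{5}
$$

**Step 4. Conclude that $E=0$.**

Take $\eta\in C_c^\infty(G)$ with $\eta=1$ near $\sigma$, and put $\zeta=\eta z$. Since $z\in H^1(G)$, the function $\zeta$ lies in $H^1(\Omega)$ and has compact support in $G$. Thus $\nabla\zeta\in\mathcal E_\emptyset^B$, and so $(F,\nabla\zeta)=0$.

By (5), $w-\zeta$ vanishes a.e. near $\sigma$, so it is both $H^1$ across $\sigma$ and constant on $\sigma$. It also equals $w$ outside a compact subset of $G$. Hence $E-\nabla\zeta\in X$ in both cases. Using $E\perp X$ and then (5), we obtain
$$
\|E\|^2=(E,\nabla\zeta)=(F,\nabla\zeta)=0.
$$
This contradicts $E\ne0$. $\square$

## 4. Proofs of Theorems 1 and 2

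*Proof of Theorem 1.* If $D\subset C$, both inequalities follow from (2).

Conversely, Theorem 3 applied to $\Lambda_{D_0}^{D_\infty}\le\Lambda_C^\emptyset$ and to $\Lambda_\emptyset^C\le\Lambda_{D_0}^{D_\infty}$ gives
$$
D_0\cap G(C\cup D_\infty)=\emptyset,\qquad D_\infty\cap G(C\cup D_0)=\emptyset. \tag{6}
$$
Suppose that $D\not\subset C$. Since $C$ has connected complement, some path in $\overline\Omega\setminus C$ leads from $\partial\Omega$ to $D$. Stop it at its first point $x$ in $D$. If $x\in D_0$, the stopped path avoids $C\cup D_\infty$, so $x\in G(C\cup D_\infty)$. If $x\in D_\infty$, then likewise $x\in G(C\cup D_0)$. Both contradict (6). $\square$

*Proof of Theorem 2.* If $\chi\subseteq D$, both inequalities follow from (2). Conversely, by Theorem 3, either inequality implies that $\chi$ does not meet $G(D)=\Omega\setminus D$. $\square$

## 5. Remarks

1. **One type of crack.** Each half of (6) uses only one inequality. So $\Lambda_C^\emptyset\ge\Lambda_{D_0}^\emptyset$ alone characterises $D_0\subset C$, and $\Lambda_\emptyset^{D_\infty}\ge\Lambda_\emptyset^C$ alone characterises $D_\infty\subset C$. This recovers the one-sided tests of [GV, Remark 1.4].

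2. **Anisotropic backgrounds.** The coefficient $\gamma$ enters only through the inner product $(\cdot,\cdot)$ and (UCP). The proofs therefore apply unchanged to any bounded, symmetric, uniformly positive definite matrix field satisfying (UCP).

3. **Edges.** We took cracks to contain their edges. If they are taken without their edges, the ND maps are those of the closures and the theorems are unchanged. Indeed, $D\subset C$ is equivalent to $\overline D\subset C$ because $C$ is closed, and $\chi\subseteq D$ is equivalent to $\overline\chi\subseteq\overline D$ by invariance of domain.
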